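# Convergence of the Hong–LeFloch version of Glimm's scheme without wave tracing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and LeFloch state that their version of Glimm's scheme for $u_t+\partial_x f(t,x,u)=g(t,x,u)$ is stable in $BV$ and converges, along a subsequence, to an entropy solution for every equidistributed sampling sequence. We give a short proof that quotes only Lax's solution of the Riemann problem and Helly's theorem. Liu's wave tracing is replaced by an elementary lemma on monotone functions. The printed smallness hypothesis omits two terms, and we show that the statement is false if either one is left out. We prove stability under the corrected hypothesis, and convergence whenever the scheme is stable.

## 1. Introduction

### Setting

Consider the Cauchy problem
$$u_t+\partial_x\big[f(t,x,u)\big]=g(t,x,u),\qquad u(0,\cdot)=u_0. \tag{1}$$
Here $f,g$ are smooth on $[0,\infty)\times\mathbb R\times\mathcal U$, and $\mathcal U\subset\mathbb R^p$ is a closed ball with centre $u_*$. Write $y=(t,x)$, $A=f_u$ and $q=g-f_x$, where subscripts denote partial derivatives.

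We make explicit the uniformity implicit in the $O(1)$ notation of [9]. The maps $A,A_u,A_{uu}$ are bounded. The eigenvalues $\lambda_1<\dots<\lambda_p$ of $A$ are real and uniformly separated, with smooth unit eigenvectors $\rho_i$. For each $i$, the function $\nabla_u\lambda_i\cdot\rho_i$ either vanishes identically or has a positive lower bound.

An *entropy pair* is a pair of $C^1$ functions $\eta(u)$, $F(y,u)$ with $\eta$ convex and $F_u=\nabla\eta\,A$. An *entropy solution* is a $\mathcal U$-valued function $u$ such that
$$\iint_{t>0}\big[\eta\,\theta_t+F\theta_x+(F_x+\nabla\eta\cdot q)\,\theta\big](y,u(y))\,dy+\int\eta(u_0)\,\theta(0,x)\,dx\ge0 \tag{2}$$
for every entropy pair and every $0\le\theta\in C_c^\infty(\mathbb R^2)$. The pairs $\pm(u^j,f^j)$ show that $u$ is then a weak solution of (1).

### The scheme

Fix $\Lambda>0$ with $\Lambda\ge\sup|\lambda_i|$, and a sequence $a_k\in(-1,1)$. For a time step $s$ put
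$$r=\Lambda s,\qquad y_{k,h}=(t_k,x_h)=(ks,hr),\qquad \xi_k=\Lambda a_{k+1}.$$
Set $u_{0,h}=u_0(x_h)$ for odd $h$. At each *node* $(k,h)$ with $k+h$ even, let $W_{k,h}(\xi)$ solve the Riemann problem with flux $f(y_{k,h},\cdot)$ and states $u_{k,h-1},u_{k,h+1}$. Define
$$w_{k,h}=W_{k,h}(\xi_k),\qquad u_{k+1,h}=w_{k,h}+s\,q(y_{k,h},w_{k,h}). \tag{3}$$
On the *cell* $[t_k,t_{k+1})\times[x_{h-1},x_{h+1})$ the approximate solution is
$$u^s=W+(t-t_k)\,q(y_{k,h},W),\qquad W=W_{k,h}\Big(\frac{x-x_h}{t-t_k}\Big). \tag{4}$$
In particular, $u^s(t_k,\cdot)=u_{k,j}$ on $[x_{j-1},x_{j+1})$ when $k+j$ is odd. This is the scheme of [9].

### Previous results

For $f=f(u)$ and $g=0$, Glimm [7] proved stability, and convergence for almost every sampling sequence. Liu [13] proved convergence for every equidistributed sequence by *wave tracing*: waves are partitioned into subwaves, which are followed through interactions and cancellations. This method also underlies the convergence rates in [4, 1, 14]. Baitenov and Modena [2] recently constructed, without wave tracing, a functional that controls changes of wave speed for general homogeneous fluxes.

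For (1), Dafermos and Hsiao [6] proved local existence, and global existence under a dissipativity condition. Christoforou [5] proved global existence with their scheme for nonzero characteristic speeds and integrably decaying inhomogeneity. Her convergence statement, taken from [6], is for almost every sampling sequence.

Hong and LeFloch [9, Theorems 4.3 and 5.1] state stability of (3)–(4), and convergence for every equidistributed sequence. They assume that the data are small and that $A_{tu},A_{xu},q,q_u$ are small "in $L^1(\mathbb R_+\times\mathbb R)$". The norm used in their proof, and in their example $g=g(t)$, is $\int_0^\infty\sup_{x,u}|\cdot|\,dt$. They quote Glimm's interaction estimate. For the sampling error they refer to [13], which treats homogeneous systems.

### Results

For $0<R\le\infty$ let
$$\omega_R(t)=\sup_{|x|\le R,\;u\in\mathcal U}\big(|A_t|+|A_x|+|q|+|q_u|\big)+\int_{-R}^R\sup_{u\in\mathcal U}|q_x|\,dx,\qquad B=\int_0^\infty\omega_\infty(t)\,dt .$$
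Unless indicated otherwise, constants depend only on $p$, $\mathcal U$, $\Lambda$ and the uniform bounds above.

**Theorem 1 (stability).** *There are $\delta,C>0$ with the following property. Suppose that*
$$\sup|u_0-u_*|+TV(u_0)+B\le\delta.$$
*Let $T<\infty$ and let $I$ be a bounded interval. For all small $s$ and every sequence $(a_k)$, the function $u^s$ is defined on $[0,T]\times I$, and there*

$$|u^s-u_*|\le \sup|u_0-u_*|+C\big(TV(u_0)+B\big), \tag{a}$$

$$TV_I\,u^s(t)\le C\big(TV(u_0)+B\big), \tag{b}$$

$$\int_I|u^s(t')-u^s(t)|\,dx\le C\big(|t'-t|+s\big)\Big(TV(u_0)+B+\sup_{\tau\le T}\int_I\sup_u|q(\tau,x,u)|\,dx\Big). \tag{c}$$

*If the upper Riemann sums of $\omega_\infty$ on $[0,\infty)$ tend to $B$, the threshold for $s$ is independent of $T$ and $I$.*

The proof in [9] takes the corresponding convergence of Riemann sums for granted.

**Theorem 2 (convergence).** *There is $\delta'>0$ with the following property. Let $(a_k)$ be equidistributed. Suppose that on every bounded rectangle $[0,T]\times I$, for all small $s$, the function $u^s$ is defined and satisfies*
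$$|u^s-u_*|+TV_I\,u^s(t)\le\delta'.$$
*Then every sequence $s\to0$ has a subsequence along which $u^s$ converges in $L^1_{\rm loc}$ to an entropy solution of (1).*

For small $\delta$, the two theorems give a global entropy solution that satisfies (a) and (b) on the whole half-plane. No nonresonance condition is needed. For $u_t+f(u)_x=g(t)$ we have $B=\int_0^\infty|g|\,dt$, exactly as in [9].

### Relation to the printed statement

Theorems 4.3 and 5.1 of [9] are false as printed; see Section 7. Our $B$ is small as soon as the four quantities of [9] are small, together with two more:

- $\int_0^\infty\sup_x(|A_t|+|A_x|)(t,x,u_*)\,dt$;
- $\iint\sup_u|q_x|\,dx\,dt$.

Neither can be omitted, and conditions of both types appear in [5]. The last term in (c) is also absent from [9] and cannot be omitted. On the other hand, we need no assumption on $A_{tu}$ or $A_{xu}$.

Theorem 2 assumes nothing about $B$. It therefore gives the conclusion of [9, Theorem 5.1] whenever the small $L^\infty$ and $BV$ bounds asserted in [9, Theorem 4.3] hold.

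### What is new

The main new step is a proof, without wave tracing, that the sampling error vanishes (Section 5). This error depends only on how the total wave strength is distributed over speeds. For waves of one sign the distribution function is monotone, and its averages have bounded variation in time. Summation by parts then finishes the proof. No wave is followed for more than one step, and cancellations are never estimated. To my knowledge this argument is new even for Liu's theorem.

Two further simplifications adapt known ideas.

- A single lemma, using only Lipschitz bounds, gives Glimm's interaction estimate, the effect of the inhomogeneity, and the control of speeds. It replaces Section 3 of [9]. Viewing an interaction as a reordering of waves is an idea found in Young [15]. That interactions control changes of speed is Liu's observation [13].
- The wave-by-wave truncation analysis in Section 2 of [9] is replaced by a cell entropy inequality, as in Harten and Lax [8], and the summation by parts of Lax and Wendroff [12].

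The quadratic potential in Section 4 is Glimm's.

## 2. Waves

We describe a wave as a path carrying a speed, in the spirit of [3]. Freeze $y$. For $u$ near $u_*$ and small $\varepsilon$, the *$i$-wave with left state $u$ and strength $\varepsilon$* is the path
$$v(\tau)=u+\varepsilon\int_0^\tau\rho(\tau')\,d\tau',\qquad 0\le\tau\le1,$$
with speed $\sigma(\tau)$. Here $\sigma(\tau)$ is the $i$-th eigenvalue, and $\rho(\tau)$ the corresponding unit eigenvector near $\rho_i(y,u)$, of
$$A(y,v(\tau))\quad\text{if }\varepsilon\ge0,\qquad\qquad\int_0^1A(y,v(\tau'))\,d\tau'\quad\text{if }\varepsilon\le0 .$$
For $\varepsilon>0$ the path is an arc of an integral curve of $\rho_i$. For $\varepsilon<0$ it is a segment whose ends satisfy the Rankine–Hugoniot relation with the constant speed $\sigma$.

The equation for $v$ is a fixed-point equation for a contraction in $C[0,1]$. It is smooth in the parameters on each side of $\varepsilon=0$, and the two cases agree at $\varepsilon=0$. Differentiating it gives:

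**(P)** *The functions $v,\rho,\sigma$ are uniformly Lipschitz in $(u,\varepsilon)$. Their derivatives in $y$ are bounded by $C\sup_{\mathcal U}(|A_t|+|A_x|)(y,\cdot)$.*

A *chain* is a sequence of waves, each starting where the previous one ends. A *fan* is a chain of waves of families $1,\dots,p$, in this order, frozen at the same $y$. We denote a fan by its vector of strengths $\gamma\in\mathbb R^p$. Its length is $|\gamma|=\sum|\gamma_i|$.

**Lax's theorem** [10]. *For a left state $u_-$ near $u_*$, the map from $\gamma$ to the right state $u_+$ is a bi-Lipschitz bijection from a neighbourhood of $0$ onto a ball about $u_-$. Along a fan the speed is nondecreasing and lies in $[-\Lambda,\Lambda]$. For negative strengths, $\partial_\varepsilon\sigma\ge0$. The Riemann solution $W(\xi)$, taken right-continuous, is the state reached after traversing the part of the fan where $\sigma\le\xi$.*

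Under our standing assumptions the radii and constants are uniform in $(y,u_-)$. For $\eta\in C^1$, the last assertion gives
$$\eta(W(\xi))=\eta(u_-)+\sum_{\text{waves}}\varepsilon\int_0^1\nabla\eta(v)\cdot\rho\;\mathbf 1_{\sigma\le\xi}\,d\tau. \tag{5}$$
Write $\langle\cdot\rangle_J$ for the mean over $\xi\in J$, and $\langle\cdot\rangle$ for the mean over $[-\Lambda,\Lambda]$.

**Lemma 1.** *For every entropy pair and every fan,*
$$\langle\eta(W)\rangle\le\frac{\eta(u_-)+\eta(u_+)}2-\frac{F(y,u_+)-F(y,u_-)}{2\Lambda}.$$

*Proof.* Suppress $y$. Averaging (5) gives
$$\langle\eta(W)\rangle=\frac{\eta(u_-)+\eta(u_+)}2-\frac1{2\Lambda}\sum_{\text{waves}}\int_0^1\sigma\,d\eta(v).$$
So it suffices to show that a wave from $u$ to $z$ satisfies $F(z)-F(u)\le\int_0^1\sigma\,d\eta(v)$. For $\varepsilon\ge0$ equality holds, because $F_u\rho=\sigma\nabla\eta\cdot\rho$.

For $\varepsilon<0$ we use Lax's computation [11]. Differentiating the Rankine–Hugoniot relation in $\varepsilon$ gives $(A(z)-\sigma)\dot z=\dot\sigma\,(z-u)$. Hence, by convexity,
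$$\frac d{d\varepsilon}\Big[F(z)-F(u)-\sigma\big(\eta(z)-\eta(u)\big)\Big]=\dot\sigma\,\big(\eta(u)-\eta(z)-\nabla\eta(z)\cdot(u-z)\big)\ge0 .$$
The expression in square brackets vanishes at $\varepsilon=0$, so it is nonpositive for $\varepsilon<0$. ∎

## 3. The interaction lemma

Fix $R<\infty$, and let $N$ be the largest even integer with $(N+1)r\le R$. We use only the triangle of nodes with $k+|h|\le N$, on which the scheme does not depend on any other node. For large $R$ its cells cover any given bounded subset of the half-plane. Put
$$b_k=s\max_{[t_k,t_{k+1}]}\omega_R,\qquad S=\sum_{k=0}^N b_k,\qquad d_{k,h}=s\int_{x_{h-1}}^{x_{h+1}}\sup_u|q_x(t_k,x,u)|\,dx .$$
The sum of $d_{k,h}$ over $|h|\le N-k$ of one parity is at most $b_k$. Since $\omega_R$ is continuous,
$$\max_k b_k\to0,\qquad S\to\int_0^{R/\Lambda}\omega_R\,dt<\infty\qquad(s\to0). \tag{6}$$

Let $\gamma_{k,h}$ be the fan at the node $(k,h)$, and let $V_k=\sum_h|\gamma_{k,h}|$. Let $L_k$ be the distance from $u_*$ to the leftmost state of level $k$. Call level $k$ *small* if it is defined and
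$$L_k+V_k+b_k\le\delta_1,$$
where $\delta_1\le1$ is a sufficiently small constant. In that case all the states $u_{k+1,h}$ lie within $\delta_1$ of $u_*$. So level $k+1$ is defined, as are all the chains used below.

Sampling cuts each fan, at the state $w_{k,h}$, into a left fan and a right fan. Only a wave of positive strength can be cut in two. At a node $(k+1,h)$, let $\alpha$ be the right part of $\gamma_{k,h-1}$, let $\beta$ be the left part of $\gamma_{k,h+1}$, and let $\gamma=\gamma_{k+1,h}$. Then $\alpha$ followed by $\beta$ is a chain from $w_{k,h-1}$ to $w_{k,h+1}$. With $z^\pm=\max(\pm z,0)$, Glimm's amount of interaction is
$$D(\alpha,\beta)=\sum_{i>j}|\alpha_i||\beta_j|+\sum_i\big(\alpha_i^-|\beta_i|+\alpha_i^+\beta_i^-\big).$$

Let $\psi(y,v,\rho,\sigma)$ be a bounded Lipschitz function. The *weighted strength* of a wave is $\varepsilon\int_0^1\psi\,d\tau$. For a fan $\gamma$, let $\Psi(\gamma)\in\mathbb R^p$ list the weighted strengths of its waves.

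**Lemma 2.** *Suppose that level $k$ is small. Put $m=|\alpha|+|\beta|$ and $\kappa=D(\alpha,\beta)+b_km+d_{k,h}$. Then*
$$|\gamma-\alpha-\beta|\le C\kappa,\qquad|\Psi(\gamma)-\Psi(\alpha)-\Psi(\beta)|\le C_\psi(\kappa+sm).$$

*Proof.* Assign to an $i$-wave the *increment* $\varepsilon X_i(u,\varepsilon)$, where
$$X_i=\int_0^1(\rho,\ \psi\,\mathbf e_i)\,d\tau\in\mathbb R^p\times\mathbb R^p$$
and $\mathbf e_i$ is the $i$-th basis vector. The total increment of a fan is the pair (jump, $\Psi$). By (P), $X_i$ is bounded and Lipschitz. Constants for the first component do not depend on $\psi$.

We turn the chain $\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_p$ into a fan in three steps, and record the change in its total increment.

1. *Move.* Start the chain at $u_{k+1,h-1}$ instead of $w_{k,h-1}$, and freeze all its waves at $y_{k+1,h}$. By (3) and (P), each $v,\rho,\sigma$ changes by $O(b_k)$, while $y$ changes by $O(s)$. So the first component changes by $O(b_km)$ and the second by $O(b_km+sm)$.

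2. *Sort.* Exchange two consecutive waves of strengths $\varepsilon,\varepsilon'$. The left state of each moves by at most the length of the other, so their joint increment changes by $O(|\varepsilon\varepsilon'|)$. The later waves move by $O(|\varepsilon\varepsilon'|)$, so the same bound holds for the total increment. Exchanging $\alpha_i$ with $\beta_j$ once for each pair $i>j$ produces the order $\alpha_1,\beta_1,\dots,\alpha_p,\beta_p$.

3. *Merge.* Replace two consecutive $i$-waves, with strengths $\varepsilon,\varepsilon'$ and left states $u,u'$, by one wave of strength $\varepsilon+\varepsilon'$. If $\varepsilon,\varepsilon'\ge0$, nothing changes, since we are joining two arcs of one integral curve. Otherwise, since $|u'-u|\le|\varepsilon|$, the change is
$$\varepsilon\big[X_i(u,\varepsilon+\varepsilon')-X_i(u,\varepsilon)\big]+\varepsilon'\big[X_i(u,\varepsilon+\varepsilon')-X_i(u',\varepsilon')\big]=O(|\varepsilon\varepsilon'|).$$
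The later waves again move by $O(|\varepsilon\varepsilon'|)$.

Steps 2 and 3 together cost $O(D(\alpha,\beta))$. The result is a fan with strengths $\alpha+\beta$, and with the same left state and the same $y$ as $\gamma$. Its jump is $w_{k,h+1}-w_{k,h-1}+O(\kappa)$, and its weighted strengths are $\Psi(\alpha)+\Psi(\beta)+O_\psi(\kappa+sm)$.

By (3), the jump of $\gamma$ differs from $w_{k,h+1}-w_{k,h-1}$ by at most $b_km+d_{k,h}$. The bi-Lipschitz property in Lax's theorem now gives the first estimate. The second follows because $\Psi$ is Lipschitz in the strengths. ∎

## 4. Proof of Theorem 1

Suppose that level $k$ is small. Let $D_k$ and $E_k$ be the sums of $D(\alpha,\beta)$ and $|\gamma-\alpha-\beta|$ over the nodes of level $k+1$. Lemma 2 gives
$$E_k\le C_1(D_k+b_k),\qquad V_{k+1}\le V_k+E_k,\qquad L_{k+1}+V_{k+1}\le L_k+V_k+E_k+b_k. \tag{7}$$
For the last inequality, let $\ell$ be the length of the left part of the leftmost fan. This part leaves the triangle, so $V_{k+1}\le V_k-\ell+E_k$, while $L_{k+1}\le L_k+\ell+b_k$.

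Let $Q_k=\sum_{h<h'}D(\gamma_{k,h},\gamma_{k,h'})$. We follow this sum over pairs of fans from level $k$ to level $k+1$.

- Cutting the fans does not change it. The two parts of a fan have $D=0$, and a wave is only cut into pieces of the same sign.
- Discarding the two outermost parts does not increase it.
- Replacing each pair $\alpha,\beta$ by $\alpha+\beta$ lowers it by at least $D_k$, because $D$ is subadditive in each argument.
- Replacing each $\alpha+\beta$ by $\gamma$ raises it by at most $(V_k+V_{k+1})E_k$, by subadditivity and the bound $D(\alpha,\beta)\le|\alpha||\beta|$.

Since $D_k\le V_k^2$, (7) gives $V_{k+1}\le C\delta_1$. Choose $\delta_1$ so small that $C_1(V_k+V_{k+1})\le\frac12$. Then
$$Q_{k+1}\le Q_k-\tfrac12D_k+\tfrac12b_k .$$
Sum this inequality, using $0\le Q_k\le V_k^2/2$, and then sum (7). If levels $0,\dots,n-1$ are small, we obtain
$$\sum_{k<n}D_k\le V_0^2+S,\qquad V_n\le C(V_0+S),\qquad L_n\le L_0+C(V_0+S). \tag{8}$$

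Under the hypothesis of Theorem 1, we have $V_0\le C\,TV(u_0)$ and $L_0\le\sup|u_0-u_*|$. By (6), $S\le2B$ for small $s$; if $B=0$, then $S=0$. If the upper Riemann sums of $\omega_\infty$ tend to $B$, this bound holds for all $R$ at once. For small $\delta$, induction using (8) shows that every level is small.

It remains to pass from the fans to $u^s$. On a small level $k$, formula (4) gives
$$|u^s-u_*|\le L_k+V_k+b_k,\qquad TV_I\,u^s(t)\le(1+b_k)V_k+b_k, \tag{9}$$
because the jump at a cell boundary $x_j$ is at most $d_{k,j}$. For $t,t'\in[t_k,t_{k+1}]$ and $x$ in the cell of $(k,h)$,
$$|u^s(t',x)-u^s(t,x)|\le|\gamma_{k,h}|+2d_{k,h}+2s\sup_u|q(t_k,x,u)| .$$
Therefore
$$\int_I|u^s(t')-u^s(t)|\,dx\le2r(V_k+2b_k)+2s\int_I\sup_u|q(t_k,x,u)|\,dx. \tag{10}$$
Now (8) and (9) give (a) and (b). Summing (10) over the time steps gives (c). ∎

## 5. The sampling error

From now on $(a_k)$ is equidistributed, so $(\xi_k)$ is equidistributed in $(-\Lambda,\Lambda)$. We keep $R$ fixed and let $s\to0$. Thus $N\to\infty$ and $s(N+1)\le R/\Lambda$.

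**Lemma 3.** *For each $s$, let $G_0,\dots,G_N:\mathbb R\to[0,1]$ be nondecreasing functions. Suppose that for every bounded interval $J$, the sum $\sum_k|\langle G_{k+1}\rangle_J-\langle G_k\rangle_J|$ stays bounded as $s\to0$. Then*
$$\sum_{k=0}^N\big(G_k(\xi_k)-\langle G_k\rangle\big)=o(N).$$

*Proof.* Fix $n$. Tile the line by consecutive intervals $J_j$ of equal length, so that $J_1,\dots,J_n$ partition $[-\Lambda,\Lambda)$. Put $g_{k,j}=\langle G_k\rangle_{J_j}$. By monotonicity,
$$G_k(\xi_k)\le\sum_{j=1}^n\mathbf 1_{J_j}(\xi_k)\,g_{k,j+1}\le\langle G_k\rangle+\frac1n+\sum_{j=1}^n\Big(\mathbf 1_{J_j}(\xi_k)-\frac1n\Big)g_{k,j+1}.$$
By equidistribution,
$$\max_{M\le N}\Big|\sum_{k\le M}\Big(\mathbf 1_{J_j}(\xi_k)-\frac1n\Big)\Big|=o(N).$$
The sequence $k\mapsto g_{k,j+1}$ is bounded and has bounded variation, uniformly in $s$. Summation by parts in $k$ therefore gives
$$\sum_{k=0}^N\big(G_k(\xi_k)-\langle G_k\rangle\big)\le\frac{N+1}n+o(N).$$
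Using $g_{k,j-1}$ gives the matching lower bound. Finally, $n$ is arbitrary. ∎

**Lemma 4.** *Suppose that all levels are small for all small $s$. Let $\theta$ be continuous, let $\eta\in C^1$, and put*
$$\mathcal E_{k,h}=\eta(W_{k,h}(\xi_k))-\langle\eta(W_{k,h})\rangle.$$
*Then $s\sum_{k,h}\theta(y_{k,h})\,\mathcal E_{k,h}\to0$.*

*Proof.* By (5), the sum equals $s\sum_k\big(G_k(\xi_k)-\langle G_k\rangle\big)$, where
$$G_k(\xi)=\sum_{\text{waves of level }k}\varepsilon\int_0^1c(y,v,\rho)\,\mathbf 1_{\sigma\le\xi}\,d\tau,\qquad c=\theta(y)\,\nabla\eta(v)\cdot\rho .$$
We prove that it tends to zero for every continuous $c$. It is linear in $c$ and bounded by $(2R/\Lambda)\sup|c|$, with the supremum taken over a fixed compact set. So we may assume that $c$ is Lipschitz and $0\le c\le1$.

Replacing $\varepsilon$ by $\varepsilon^\pm$ in front of the integral defines nondecreasing functions $G_k^\pm$ with values in $[0,1]$, and $G_k=G_k^+-G_k^-$. It remains to check the variation hypothesis of Lemma 3 for each sign.

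Fix a sign and an interval $J$, and put $g_k=\langle G_k^\pm\rangle_J$. The weight
$$\psi(y,v,\rho,\sigma)=c(y,v,\rho)\,\frac{|J\cap[\sigma,\infty)|}{|J|}$$
is bounded, Lipschitz and nonnegative, and
$$g_k=\sum_{h,i}\big(\Psi_i(\gamma_{k,h})\big)^\pm .$$
Cutting the fans does not change this sum, and $z\mapsto z^\pm$ is subadditive. Hence Lemma 2 gives
$$g_{k+1}\le g_k+C_\psi(D_k+b_k+s).$$
Since $g_N\ge0$, the total decrease of the sequence is at most $g_0$ plus its total increase. Thus
$$\sum_k|g_{k+1}-g_k|\le g_0+2C_\psi\sum_k(D_k+b_k+s),$$
which stays bounded by (8) and (6). ∎

## 6. Proof of Theorem 2

For small $\delta'$, the hypothesis, Lax's theorem and (6) show that for each $R$ all levels are small once $s$ is small. By (9), (10), Helly's theorem and a diagonal argument, a subsequence of $u^s$ converges to some $u$ in $L^1_{\rm loc}(\mathbb R)$, locally uniformly in $t$. By (10), the step functions
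$$\bar u^s(t,x)=u^s(t_k,x),\qquad t_k\le t<t_{k+1},$$
have the same limit. Also $u^s(0,\cdot)\to u_0$ at every continuity point of $u_0$.

Fix an entropy pair and a test function $\theta\ge0$. Take $R$ so large that the triangle covers a neighbourhood of the support of $\theta$ in the half-plane. Write $\eta_{k,h}=\eta(u_{k,h})$, $\theta_{k,h}=\theta(y_{k,h})$ and $P=\nabla\eta\cdot q$. By (3) and Lemma 1, uniformly over the nodes of the triangle,
$$\eta_{k+1,h}-\frac{\eta_{k,h-1}+\eta_{k,h+1}}2+\frac{F(y_{k,h},u_{k,h+1})-F(y_{k,h},u_{k,h-1})}{2\Lambda}-sP(y_{k+1,h},u_{k+1,h})\le\mathcal E_{k,h}+o(s).$$
Multiply by $2r\theta_{k,h}$ and sum over the $O(s^{-2})$ nodes. The right side tends to zero by Lemma 4.

On the left, collect the terms containing a given state $z=u_{k,j}$. For $k\ge1$ they are
$$2r\,\eta(z)\Big[\theta_{k-1,j}-\frac{\theta_{k,j-1}+\theta_{k,j+1}}2\Big]+s\big[(\theta F)(y_{k,j-1},z)-(\theta F)(y_{k,j+1},z)\big]-2rs\,\theta_{k-1,j}P(y_{k,j},z).$$
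By Taylor's formula this equals
$$-2rs\,\big[\eta\theta_t+F\theta_x+(F_x+P)\theta\big](y_{k,j},z)+o(s^2).$$
For $k=0$ the terms add up to $-2r\,\eta(z)\theta_{0,j}+O(s^2)$.

The total is therefore, up to $o(1)$, minus the left side of (2) evaluated at $\bar u^s$ and $u^s(0,\cdot)$. Letting $s\to0$ along the subsequence gives (2). ∎

## 7. Why the printed hypothesis must be corrected

In each example $u_*=0$ and the standing assumptions of Section 1 hold.

**Example 1: the derivatives of $A$ at $u_*$ cannot be ignored.** Let $p=2$, $g=0$ and $f=A(t)u$, where
$$A(t)=e^{tK}A_0e^{-tK},\qquad A_0=\begin{pmatrix}0&4\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The eigenvalues are $\pm2$. All of $A_{tu},A_{xu},q,q_u,q_x$ vanish identically, so the hypothesis of [9] on the coefficients holds in any norm. Take $u_0=(\epsilon\mathbf 1_{[0,1]},0)$ with $\epsilon>0$ arbitrarily small.

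Suppose that a limit $u$ of the scheme is a global weak solution with values in $\mathcal U$. It vanishes for $|x|>1+\Lambda t$, so
$$z(t)=e^{-tK}\int e^{-ix}u(t,x)\,dx=O(1+t).$$
The equation gives $z'=-(iA_0+K)z$, and $(iA_0+K)^2=(-5+3i)\,\mathrm{Id}$. Hence $z_1(t)=z_1(0)\cosh\mu t$, where $z_1(0)\ne0$ and $\mu^2=-5+3i$. Since $\operatorname{Re}\mu\neq0$, this grows exponentially, a contradiction.

So [9, Theorem 5.1] fails. By Theorem 2, the bounds of [9, Theorem 4.3] fail too.

**Example 2: $q_x$ cannot be ignored.** Let $p=1$, $f=0$, $u_0=0$ and
$$g=\epsilon e^{-t}\phi(x),\qquad \phi(x)=\frac{\sin(x^2)}{1+x^2}.$$
Then $A=q_u=0$, and $q$ is $O(\epsilon)$ in both $L^1_{t,x}$ and $L^1_tL^\infty_x$. The only weak solution is $\epsilon(1-e^{-t})\phi(x)$, which has infinite total variation for every $t>0$. By Theorem 2, the total variation bound of [9, Theorem 4.3] cannot hold for small $\epsilon$.

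**Example 3: the last term in (c) is needed.** For $u_t=\epsilon e^{-t}$ and $u_0=0$, the function $u^s$ is independent of $x$ and strictly increasing in $t$. Hence $\int_{\mathbb R}|u^s(t')-u^s(t)|\,dx=\infty$ whenever $t\ne t'$, although $B=\epsilon$.
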